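\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\agot}{\mathfrak{a}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\epsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\im}{\operatorname{im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

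\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title{\Large\bf Center at the critical level for centralizers\\ in types $B$ and $D$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the center at the critical level of the affine vertex algebra
associated with the centralizer $\agot$ of an arbitrary nilpotent element in $\so_N$.
It is isomorphic to the algebra of differential invariants of an explicit action
of a vector group, which is read off from the Jordan type. Every homogeneous
$\agot[t]$-invariant in $S(t^{-1}\agot[t^{-1}])$ is the symbol of a central element.
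Together with the theorem of Arakawa and Premet in types $A$ and $C$, this
describes the centers for all nilpotent centralizers in the classical Lie algebras
and shows exactly which of them have complete sets of Segal--Sugawara vectors.
\end{abstract}

\section{Introduction}

By a theorem of Feigin and Frenkel \cite{ff,f}, the {\em center at the critical level}
of the affine vertex algebra of a simple Lie algebra $\g$ is an algebra of
differential polynomials. It is isomorphic to the classical $\Wc$-algebra of the
Langlands dual Lie algebra, and the symbols of its generators are the basic
invariants in $S(\g)$. Formulas for the generators can be found in \cite{m:so,y:sf}.

Much of this picture persists for certain centralizers $\agot=\g^e$ of nilpotent elements.
Panyushev, Premet and Yakimova \cite{ppy} showed that the initial components at $e$
of suitable basic invariants of $\g$ freely generate $S(\agot)^{\agot}$ under two conditions:
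these components must be algebraically independent, and the non-regular elements of
$\agot^*$ must have codimension at least two. Under the same conditions
Arakawa and Premet \cite{ap} proved the Feigin--Frenkel theorem for $\agot$.
Their result covers all $e$ in types $A$ and $C$. In type $A$ the generators were
written down by Molev \cite{m:cc}, and Molev and Ragoucy \cite{mr} identified
the center with a classical $\Wc$-algebra attached to $\agot$; see also \cite{cms}.

For the orthogonal Lie algebras each of the two conditions can fail.
Charbonnel and Moreau \cite{cm} proved that the first condition alone makes
$S(\agot)^{\agot}$ a polynomial algebra, although its generators need not be
initial components. They also found a centralizer in type $D_7$ whose invariants
are not polynomial, and they asked for an extension of the Arakawa--Premet theorem to the
case where only the first condition holds \cite[Sec.~1.5]{cm}.

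We describe the center for every nilpotent $e\in\so_N$, with neither condition assumed.
It is isomorphic to an explicit differential algebra $\Wc_\la$ depending on the
Jordan type $\la$ of $e$, and its associated graded algebra is the whole algebra of classical
invariants. This is an affine counterpart of Duflo's theorem for these centralizers.
It follows that a complete set of Segal--Sugawara vectors exists if and only if
$S(\agot)^{\agot}$ is polynomial, which solves the problem of Charbonnel and Moreau
for the classical Lie algebras. The exceptional types are not treated here.

The proof has a classical and a quantum part. The classical part rests on
Spaltenstein's analysis \cite{sp} of the characteristic polynomial near $e$.
The perfect squares which occur there are known from the study of
Hitchin maps \cite{bddp,bk,www}. For the quantum part we construct Segal--Sugawara vectors for $\so_N$
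which vanish at $e$ to the same order as the coefficients of the characteristic
polynomial, and then degenerate the affine vertex algebra of $\so_N$ to the tensor product of
that of $\agot$ with a $\beta\gamma$-system. This degeneration replaces the
affine $W$-algebras used in \cite{ap}; it is modelled on the decoupling of free fields
\cite{gs} and on Losev's decomposition theorem \cite{l}. Its leading order does not
produce the whole center, and the missing elements are found in the next nontrivial order.

\section{Description of the center}\label{sec:def}

Let $\q$ be a finite-dimensional complex Lie algebra. The {\em vacuum module at the
critical level} $V(\q)$ is induced from a vector $\vac$ with $\q[t]\vac=0$ for the relations
\[
\big[X[r],Y[m]\big]=[X,Y][r+m]+r\,\delta_{r,-m}\,\kappa_\q(X,Y),\qquad
\kappa_\q(X,Y)=-\tfrac12\tr_\q(\ad X\ad Y).
\]
For centralizers this is the level of \cite{ap,mr}. We identify $V(\q)$ with
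${\rm U}(t^{-1}\q[t^{-1}])$. It is a vertex algebra with translation operator $T$.
Its center $\z(\wh\q)$ consists of the vectors killed by $\q[t]$, called
{\em Segal--Sugawara vectors}. The center is a commutative differential algebra.
It acts on $V(\q)$ by the $(-1)$-product, and this action commutes with all modes.
A finite set of Segal--Sugawara vectors is {\em complete} if their derivatives of all orders
freely generate $\z(\wh\q)$.

The graded algebra $\gr V(\q)=\Vc(\q)=S(t^{-1}\q[t^{-1}])$ is the algebra of differential
polynomials on $\q^*$. It contains $S(\q)$ via $X\mapsto X[-1]$. The variable $X[-r]$ has
{\em degree} $1$ and {\em weight} $r$. We write $\varpi:\Vc(\q)\to V(\q)$ for the
symmetrization map. Symbols of Segal--Sugawara vectors belong to $\Vc(\q)^{\q[t]}$.

From now on $\g=\so_N$ with $N\ge3$, $\ell=\lfloor N/2\rfloor$, and $\agot=\g^e$,
where $e$ is nilpotent with Jordan blocks of sizes $\la_1\ge\dots\ge\la_n$.
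Recall that each even part has even multiplicity. Put
\[
\La_k=\la_1+\dots+\la_k,\qquad d(i)=\min\{k\ |\ \La_k\ge i\}\quad(0\le i\le N).
\]
Call $k\in\{0,\dots,n\}$ a {\em node} if both $k$ and $\La_k$ are even.
The nodes cut $\la$ into {\em segments} of three types,
\[
{\rm I}:\ (\mu,\mu),\qquad
{\rm II}:\ (\alpha,\mu_1,\mu_1,\dots,\mu_r,\mu_r,\beta),\qquad
{\rm III}:\ (\alpha,\mu_1,\mu_1,\dots,\mu_r,\mu_r),
\]
where $\alpha,\beta$ are odd, $\mu$ and the $\mu_j$ are even, and $r\ge0$.
Type III occurs only for odd $N$, as the last segment.
A node $k$ is a {\em corner} if $k\in\{0,n\}$ or $\la_k>\la_{k+1}$.
An {\em edge} is an interval of integers $[k,k']$ between two corners $k<k'$ such that
$\la_{k+1}=\dots=\la_{k'}$ is even. Let $K$ be the set of all corners and all
points of edges, and let $K^\circ$ be the set of points of edges other than $0$ and $n$.

Denote by $\Bc$ the affine space with coordinates
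\[
c_i\ \ \big(i\in\{2,4,\dots,2\ell\},\ i\ne\La_k\text{ for }k\in K\big),\qquad
q_k\ \ (k\in K\text{ even},\ k>0),\qquad g_k\ \ (k\in K^\circ),
\]
and set $q_0=1$. Let $U$ be the vector group with coordinates $h_k$ for even $k\in K^\circ$,
and set $h_0=h_n=0$. For a family $a=(a_k)$ indexed by the even points of the edges,
and an edge $E$, write $a_E(x)=\sum a_k\,x^{k/2}$, summed over even $k\in E$. Define
$a*b$ by
\[
\sum_{k\in E}(a*b)_k\,x^k=a_E(x)\,b_E(x)\qquad\text{for every edge }E.
\]
At a corner $k$ shared by two edges, both give $(a*b)_k=a_kb_k$.
The group $U$ acts on $\Bc$ by
\begin{equation}\label{act}
g\mapsto g+q*h.
\end{equation}

\begin{defin}
The algebra $\Wc_\la$ consists of the differential polynomials in the $c_i,q_k,g_k$
which are unchanged by the substitution \eqref{act}, where the $h_k$ are new
differential indeterminates. Its subalgebra of elements without derivatives is $R=\CC[\Bc]^U$.
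\end{defin}

These algebras are graded by $\deg c_i=d(i)$, $\deg q_k=k/2$, $\deg g_k=k+1$ and $\deg T=0$.
Let $\Delta$ be the product of the $q_k$ over all corners. The matrix of $h\mapsto q*h$ has a
triangular maximal minor whose diagonal entries are factors of $\Delta$.
Hence there are elements $\phi_j\in R$, linear in $g$ and as many as there are odd
elements in $K$, such that the $\ell$ elements
\begin{equation}\label{Phi}
\Phi=(c_i,\,q_k,\,\phi_j)
\end{equation}
freely generate $R$, and their derivatives freely generate $\Wc_\la$, once $\Delta$ is inverted.

We can now state the main result.

\begin{thm}\label{thm:main}
For every nilpotent $e\in\so_N$ there is an isomorphism of differential algebras
\[
\Wc_\la\to\z(\wh\agot).
\]
Moreover, $\gr\z(\wh\agot)=\Vc(\agot)^{\agot[t]}$, and taking symbols gives an isomorphism
$\Wc_\la\to\Vc(\agot)^{\agot[t]}$.
\end{thm}

\begin{cor}\label{cor:compl}
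The following conditions are equivalent.
\begin{enumerate}
\item[\rm(a)] There is a complete set of Segal--Sugawara vectors for $\agot$.
\item[\rm(b)] $\z(\wh\agot)$ is a polynomial algebra.
\item[\rm(c)] $S(\agot)^{\agot}$ is a polynomial algebra.
\item[\rm(d)] There is no node $k\le n-4$ such that $\la_{k+1},\dots,\la_{k+4}$ are all even and
smaller than $\la_1$.
\end{enumerate}
\end{cor}

\begin{example}
For $\la=(3,3,1,1)$ there are no edges, and $c_2,c_4,q_2,q_4$ give a complete set.
For $\la=(3,3,2,2)$ the only edge is $[2,4]$, and \eqref{act} reads
$(g_2,g_3)\mapsto(g_2+q_2h_2,\,g_3+q_4h_2)$. A complete set is given by
\[
c_2,\quad c_4,\quad q_2,\quad q_4,\quad q_4\,g_2-q_2\,g_3 .
\]
For $\la=(3,3,2,2,2,2)$, the type $D_7$ example of \cite{cm}, the center is the algebra of differential
polynomials in $c_2,c_4$ and in a quadric and a cubic in $x$ which depend on the
cubic only modulo the quadric. It has no complete set.
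\qed
\end{example}

The theorem is proved in Section~\ref{sec:ss} and the corollary in Section~\ref{sec:compl}.

\section{Characteristic polynomial}\label{sec:char}

Realize $\g$ by skew-symmetric matrices and identify $\g^*$ with $\g$ by the trace form, so that
$\agot^*=\g/[\g,e]$. Let $G_e$ be the identity component of the centralizer of $e$ in ${\rm O}_N$.
Write $\det(y-\xi)=\sum_iP_i(\xi)\,y^{N-i}$. The {\em basic invariants} are the $P_i$ with even $i$, $0<i<N$,
and, for even $N$, the Pfaffian, normalized by $\Pf^2=P_N$.

Call a polynomial in the entries of skew-symmetric matrices $\xi_0,\xi_1,\dots$
{\em determinantal} if it is ${\rm O}_N$-invariant and no matrix index occurs more than twice in
any of its monomials. The $P_i$ are examples.

\begin{lem}\label{lem:order}
If $f$ is determinantal and homogeneous of degree $p$, then
$f(e+u\xi_0,u\xi_1,u\xi_2,\dots)$ is divisible by $u^{d(p)}$.
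\end{lem}

\begin{proof}
For a nondegenerate symmetric matrix $b$ put
\[
\wt f(b;\xi_0,\xi_1,\dots)=\det b\cdot f(G^t\xi_0G,\,G^t\xi_1G,\dots),\qquad G^tb\,G=1.
\]
This is a well-defined rational function of the bilinear forms $b,\xi_0,\xi_1,\dots$, and a change of
basis multiplies it by the square of the determinant. By invariance under sign changes,
an index occurs in a monomial of $f$ twice or not at all. So for diagonal $b$ we get
$\wt f$ by multiplying each monomial by the entries $b_{aa}$ for its $N-p$ missing indices.
Every symmetric form, degenerate or not, can be diagonalized, so $\wt f$ has no poles.
Thus $\wt f$ is a polynomial of degree $N-p$ in $b$, and in any basis each of its monomials contains
every index exactly twice.

Choose a Jordan basis $v_{j,r}$, $1\le r\le\la_j$, with $ev_{j,r}=v_{j,r+1}$, in which the
symmetric form $b$ pairs $v_{j,r}$ with $v_{j',r'}$ only if $\la_j=\la_{j'}=r+r'-1$.
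The skew form of $e$ then pairs them only if $\la_j=\la_{j'}=r+r'$.
Given $\mu>0$, assign to $v_{j,r}$ the point of the interval $[-\mu/2,\mu/2]$ nearest to $r-\la_j/2$.
The sum of the two numbers is at most $1$ for a nonzero entry of $b$, it is $0$ for a nonzero entry of
$e$, and it is at most $\mu$ for any pair. Twice the sum over the whole basis equals
$\sum_j\min(\la_j,\mu)$. A nonzero term containing $u^k$ therefore satisfies
\[
\sum_j\min(\la_j,\mu)\le N-p+\mu k .
\]
For $k\le n$, the choice $\mu=\la_{\max(k,1)}$ gives $p\le\La_k$.
\end{proof}

For even $i$ let $c_i(\xi)$ denote the coefficient of $u^{d(i)}$ in $P_i(e+u\xi)$.
Call a matrix $M(y)$ {\em skew-Hermitian} if $M(-y)^t=-M(y)$.
For the next lemma compare \cite{bddp,bk,sp,www}.

\begin{lem}\label{lem:square}
There are homogeneous polynomials $q_k$ of degree $k/2$ on $\g$, for even $k\in K$, such that $q_0=1$,
\[
c_{\La_k}=q_k^2\quad\text{at the corners},\qquad c_{\La_k}=(q*q)_k\quad\text{at the points of the edges}.
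\]
For even $N$ we may take $q_n$ to be the coefficient of $u^{n/2}$ in $\Pf(e+u\xi)$.
If $k<n$ or $\la_n>1$, then $q_k(\xi)$ depends only on the restriction of the skew form $\xi$ to
$\ker e\cap\im e$.
\end{lem}

\begin{proof}
The matrix $y-e$ is skew-Hermitian. The coefficient of $y^\nu$ in such a matrix is symmetric
for odd $\nu$ and skew-symmetric for even $\nu$. By repeatedly splitting off the nondegenerate part of the lowest
coefficient, we find an invertible matrix $Q(y)$ over $\CC[[y]]$ such that $Q(-y)^t(y-e)Q(y)$ is
block-diagonal with blocks $y^\nu(J_\nu+O(y))$, where $J_\nu$ is invertible. For $\nu>0$ the size of the block is the
multiplicity of $\nu$ in $\la$. The columns of $Q(0)$ belonging to blocks with $\nu\ge2$ lie in $\ker e\cap\im e$.

Let $\mu$ be the common value of the parts on an edge, or let $\mu=\la_k-1/2$ for a corner $k>0$.
Put $u=xy^\mu$ in $Q(-y)^t(y-e-u\xi)Q(y)$, divide the rows of the block $\nu$ by $y^{\min(\nu,\mu)}$,
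and let $y\to0$. The limit is block-triangular, and its determinant is a nonzero constant times
$\det(J-x\xi')$. Here $\xi'$ is the restriction of $\xi$ to the columns of $Q(0)$ with $\nu\ge\mu$, and
$J$ is $J_\mu$ extended by zeros; $J=0$ in the case of a corner. Both matrices are
skew-symmetric of even size, so the determinant is the square of a Pfaffian.
By Lemma~\ref{lem:order}, the same limit is a nonzero constant times $\sum c_{\La_k}x^k$, summed
over the edge or the single corner. Define the $q_k$ as the coefficients of the rescaled Pfaffian.
The signs can be chosen successively to agree at common corners, and the sign of $\Pf$ is chosen last.
\end{proof}

Now let $\gamma=e+u\xi_1+u^2\xi_2+\cdots$ with $\xi_r\in\g$. The coefficient of $u^{d(i)}$ in
$P_i(\gamma)$ is $c_i(\xi_1)$. Put $\wt q_k=q_k(\xi_1)$ for $k\ne n$ and
$\wt q_n=u^{-n/2}\Pf(\gamma)$, and define $g_k(\gamma)$ for $k\in K^\circ$ by
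\begin{equation}\label{defg}
u^{-k}P_{\La_k}(\gamma)=(\wt q*\wt q)_k+u\,g_k(\gamma)+O(u^2).
\end{equation}
This gives a map $\gamma\mapsto(c,q,g)\in\Bc$. It is invariant under conjugation by the series
$G(u)\in{\rm SO}_N[[u]]$ with $G(0)\in G_e$, because this group is connected and
the characteristic polynomial determines $q$ up to signs.
Substituting $\xi=\xi_1+u\xi_2+\cdots$ in $P_i(e+u\xi)$ we find
\[
g(\gamma)=g(e+u\xi_1)+2\,q(\xi_1)*h,
\]
where $h_k$, for $k\in K^\circ$, is the derivative of $q_k$ at $\xi_1$ along $\xi_2$.
Conjugation by $\exp(u\zeta)$ adds $[\zeta,e]$ to $\xi_1$. Hence the $U$-orbit of the point $(c,q,g)$
depends only on the class of $\xi_1$ in $\agot^*$, and we obtain a homomorphism
\begin{equation}\label{hom}
R\to S(\agot)^{\agot}.
\end{equation}

\begin{prop}\label{prop:flat}
Let $m=n+1$ and $\Xc=e+u\g+\dots+u^m\g$. The map $\Xc\to\Bc$ is faithfully flat.
\end{prop}

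\begin{proof}
Let $\mathfrak b$ be a Borel subalgebra of $\g$. By a theorem of Bouthier, Kazhdan and Varshavsky
\cite[Sec.~3]{bkv}, the map
\[
\mathfrak b+u\g+\dots+u^m\g\to\big(\CC[u]/(u^{m+1})\big)^\ell
\]
given by the basic invariants is flat. So its zero fiber has dimension
$\dim\mathfrak b+m\dim\g-(m+1)\ell$. The orbit of $e$ meets $\mathfrak b$ in a set of dimension
$(\dim\g-\dim\agot)/2$; see \cite[Sec.~3.3]{cg}. It follows that the subset $\Xc_0\subset\Xc$ on which all
basic invariants vanish modulo $u^{m+1}$ has
\begin{equation}\label{codim}
\operatorname{codim}\Xc_0\ge(m+1)\,\ell-(\dim\agot+\ell)/2 .
\end{equation}

List the coefficients of $u^r$ in $P_i(\gamma)$ for $d(i)\le r\le m$ and even $i$ with $0<i<N$, and
those in $\Pf(\gamma)$ for $n/2\le r\le m$ if $N$ is even. Replace the functions $c_{\La_k}$ in this list
by the $q_k$ with even $k\in K$, $0<k<n$, and replace the next coefficient of $P_{\La_k}$ by $g_k$ for $k\in K^\circ$.
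The new list contains all coordinates of $\Bc$, and its zero set lies in $\Xc_0$.
It has $(m+1)\ell-D-a$ members, where $D$ is the sum of the $d(i)$, together with $n/2$ for even $N$,
and $a$ is the number of segments of type I.

Let $o$ be the number of odd parts. The number of $k<n$ with even $\La_k$ is $\lceil o/2\rceil+2a$.
Counting the even $i>\La_k$ for each $k<n$, we get
\[
2D=\sum_kk\la_k-\lceil o/2\rceil-2a,\qquad\text{while}\qquad
\dim\agot=\sum_kk\la_k-(N+o)/2 .
\]
So $D+a=(\dim\agot+\ell)/2$. All members of the list are homogeneous for $\deg\xi_r=r$, and by \eqref{codim}
they form a regular sequence. Hence $\CC[\Xc]$ is a free $\CC[\Bc]$-module.
\end{proof}

\section{Classical invariants}\label{sec:class}

We will use the equality $\operatorname{ind}\agot=\ell$, due to Yakimova \cite{y:ic}.

\begin{prop}\label{prop:sym}
The homomorphism \eqref{hom} is an isomorphism.
\end{prop}

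\begin{proof}
It is injective by Proposition~\ref{prop:flat}. To prove surjectivity we restrict the invariants to an explicit
$\ell$-dimensional family.

{\em Step 1.} Let $M(y,u)$ be a polynomial matrix, skew-Hermitian in $y$, such that $\det M$ is monic of degree
$N$ in $y$ and $M(y,0)$ has elementary divisors $y^{\la_j}$. The cokernel of $M$ over $\CC[[u]][y]$ is a free
$\CC[[u]]$-module of rank $N$. It has a nondegenerate symmetric form, whose value on $a,a'$ is the coefficient of $y^{-1}$
in the expansion of $a(-y)^tM^{-1}a'(y)$ at $y=\infty$. Multiplication by $y$ is a skew operator with
characteristic polynomial $\det M$. Lifting an orthonormal basis from $u=0$, we get an element
$\gamma\in e+u\g[[u]]$ and hence a point of $\agot^*$. For fixed $M(y,0)$ this point depends polynomially on $M$.

We take $M$ block-diagonal, with one block of determinant $D_\si$ for each segment $\si$.
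In the formulas for a block, $N,n,\la_k,\La_k$ refer to the segment. For type I take
\[
\begin{bmatrix}uy&y^\mu+u\varphi\\-y^\mu-u\varphi&u\psi\end{bmatrix},\qquad
D_\si=(y^\mu+u\varphi)^2+u^2y\,\psi,
\]
where $\varphi(y)$ is even and $\psi(y)$ is odd, both of degree less than $\mu$. For type III take
\[
\begin{bmatrix}H&-L^t\\L&0\end{bmatrix},\qquad
D_\si=y^N+\sum_{k=1}^nu^ky^{N-\La_k}f_k,
\]
where $f_k(y)$ is odd of degree less than $\la_k$. Here $L$ has columns $0,\dots,r$ and rows $1,\dots,r$, with nonzero entries
$L_{jj}=y^{\mu_j}$ and $L_{j\,j-1}=-u$. The matrix $H$ is symmetric and tridiagonal, with
$H_{00}=y^\alpha+uf_1$, $H_{jj}=uf_{2j+1}$ and $H_{j-1\,j}=uf_{2j}/2$ for $j\ge1$.
The formula holds because $D_\si=w^tHw$ for the vector of signed maximal minors
$w_j=u^jy^{\mu_{j+1}+\dots+\mu_r}$ of $L$. For type II add to this matrix a row and a column $\star$ with nonzero entries
$M_{\star\star}=y^\beta$ and $M_{r\star}=-M_{\star r}=up$, where $p(y)$ is even of degree less than $\beta$. Then
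\[
D_\si=y^N+\sum_{k=1}^{n-1}u^ky^{N-\La_k}f_k+u^np^2 .
\]

The parameters form an affine space $\Sigma$ of dimension $\ell$. Put $D=\prod D_\si$, and regard its roots
$y=\eta$ as Puiseux series in $u$, with the valuation $v(u)=1$. Let $\Sigma^\circ$ be the dense open subset defined by two
conditions. First, the lowest possible coefficients of all $\varphi,\psi,p$, and of the $f_k$ with $\la_k>1$, are nonzero.
Second, the nonzero roots of $D$ have distinct leading terms, except that the roots of each factor of type I
come in pairs with a common leading term. At a corner $k$ the function $q_k$ equals, up to a fixed sign, the product of
the numbers $\varphi(0)$ and $p(0)$ over the preceding segments. In particular, $\Delta\ne0$ on $\Sigma^\circ$.

{\em Step 2.} Suppose that the functions \eqref{Phi} agree at two points of $\Sigma^\circ$, with polynomials $D$ and $D'$.
We claim that the points differ only by a permutation of equal segments and by sign changes of the polynomials $p$.

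Call $u^ky^{N-i}$ {\em admissible} if $i$ is even and $k\ge d(i)$. For $\rho>0$ let $v_\rho$ be the monomial valuation
with $v_\rho(u)=1$ and $v_\rho(y)=\rho$. By the first condition on $\Sigma^\circ$, each admissible monomial is
divisible by a product of monomials occurring in the $D_\si$, one from each factor. So its $v_\rho$-value is at least $v_\rho(D)$.
Since $(D'-D)/u$ is a combination of admissible monomials,
\begin{equation}\label{diff}
v_\rho(D'-D)\ge v_\rho(D)+1\qquad\text{for all }\rho .
\end{equation}
Hence the roots of $D$ and $D'$ have the same leading terms. For a root $\eta\ne0$ of $D_\si$, the number $1/v(\eta)$
equals $\nu$ if $\si=(\nu,\nu)$. Otherwise it lies strictly between $\beta$ and $\alpha$, where we put $\beta=0$ for type III.
So after permuting equal segments we may assume that the roots of $D_\si$ and $D'_\si$ have the same leading terms for every $\si$.

Fix $\si$, put $\delta=D'_\si-D_\si$, and let $\eta$ be a nonzero root of $D_\si$ with $v(\eta)=\rho$.
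For $\tau\ne\si$ we have $v(D'_\tau(\eta))=v_\rho(D_\tau)$. So \eqref{diff} gives
\begin{equation}\label{root}
v(\delta(\eta))\ge v_\rho(D_\si)+1 .
\end{equation}
For types II and III we also have $v(\partial_yD_\si(\eta))=v_\rho(D_\si)-\rho$.

For type I we have $\rho=1/\mu$ and $v(\partial_yD_\si(\eta))=v_\rho(D_\si)=2$, but now \eqref{root} is strict.
Indeed, let $E$ be the edge containing $\si$. The terms of $D'-D$ of value $v_\rho(D)+1$ are the multiples of
$u^{k+1}y^{N-\La_k}$ with $k\in E$. The values of $g$ at our two points are congruent modulo $q*U$.
So by \eqref{defg} the sum of these terms is divisible by $q_E(u/y^\mu)$, and $q_E$ vanishes at the leading coefficient of $u/\eta^\mu$.
Since $\eta\in\CC((u^{\rho}))$, we get $v(\delta(\eta))\ge3+\rho$.

In all cases, then, $v\big(\delta(\eta)/\partial_yD_\si(\eta)\big)\ge1+v(\eta)$. The root $\eta=0$ occurs only for type III, where
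$\delta(0)=0$. The interpolation formula
\[
\delta=\sum_{\eta\ne0}\frac{\delta(\eta)}{\partial_yD_\si(\eta)}\cdot\frac{D_\si}{y-\eta}
\]
now shows that $v_{\rho'}(\delta)\ge v_{\rho'}(D_\si)+1$ for every $\rho'>0$. Thus $\delta/u$ is supported in the Newton polygon of $D_\si$,
and $\delta$ contains no monomial $u^{d(i)}y^{N-i}$, in the notation of the segment.
So the $f_k$ and $\varphi$ agree at the two points, and $p$ agrees up to sign. For type I we are left with
$\delta=Cu^2y^\mu$, and $C=0$ because \eqref{root} is strict. This proves the claim.

{\em Step 3.} The two points give $G_e$-conjugate elements of $\agot^*$. To see this, recall that the reductive part of the centralizer of $e$
in ${\rm O}_N$ is a product of orthogonal groups for the odd parts and symplectic groups for the even parts. Its elements with determinant $1$
in each factor lie in $G_e$. Such elements realize the permutations of equal segments.

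A sign change of $p$ is realized by the operator $-1$ on the Jordan block $\beta$ of the segment, and also by $-1$ on all its other blocks.
The operator $-1$ on a segment of type III changes nothing; count it as a trivial sign change.
Since the $q_k$ agree at the corners, the number of sign changes between two consecutive corners is even.
After the last corner, for odd $N$, we can make it even by the trivial change. So it suffices to change the signs
simultaneously in two adjacent segments which are not separated by a corner. The last part of the first segment then equals
the first part of the second. Using the first realization for the first segment and the second for the other, we get an element of $G_e$.

Now let $F\in S(\agot)^{\agot}$. The map $\Phi:\Sigma^\circ\to\CC^\ell$ has finite fibers, so it is dominant, and $F$ is constant on
its fibers. Hence $F|_\Sigma$ is a rational function of $\Phi$. As $\operatorname{ind}\agot=\ell$, the element $F$ is algebraic over $\CC(\Phi)$.
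Restriction to $\Sigma$ shows that its minimal polynomial has a root in $\CC(\Phi)$, so $F\in\CC(\Phi)$.
By Proposition~\ref{prop:flat} we have $F\in\CC[\Bc]$, and therefore $F\in R$.
\end{proof}

The passage to differential polynomials follows \cite[Thm~1.1]{ppy} and \cite{ap,rt}.

\begin{lem}\label{lem:jet}
Let $f_1,\dots,f_m$ be homogeneous polynomials in variables of positive degrees, whose differentials are linearly independent outside
a set of codimension at least two. Then the elements $T^rf_j$ are algebraically independent, and they generate an
algebraically closed subalgebra of the algebra of differential polynomials.
\end{lem}

\begin{proof}
The Jacobian matrix of the $T^rf_j$ with $r\le r_0$ is block-triangular, with the Jacobian matrix of the $f_j$ in each diagonal block.
So this family satisfies the same hypothesis, and it suffices to show that $\CC[f_1,\dots,f_m]$ is algebraically closed in the polynomial algebra.
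Let a homogeneous polynomial $F$ be algebraic over it. Then $dF=\sum F_j\,df_j$, where the rational functions $F_j$ are again algebraic over it.
They are regular outside codimension two, so they are polynomials, of smaller degree than $F$.
Euler's identity and induction on the degree complete the proof.
\end{proof}

We will combine this lemma with the following fact \cite{rt}. Suppose that $S(\q)^\q$ contains $\operatorname{ind}\q$ algebraically independent
elements. Then their derivatives lie in $\Vc(\q)^{\q[t]}$, and every element of $\Vc(\q)^{\q[t]}$ is algebraic over these derivatives.
Indeed, the generic orbits in the $r$-jets of $\q^*$ have codimension $(r+1)\operatorname{ind}\q$.

Fix a complement $\m$ of $\agot$ in $\g$ and identify $\agot^*$ with $\m^\perp$. Evaluating $c,q,g$ at $e+u\xi$ with
$\xi\in\m^\perp$, we regard them as elements of $S(\agot)$.

\begin{prop}\label{prop:class}
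This substitution gives an isomorphism $\Wc_\la\to\Vc(\agot)^{\agot[t]}$.
\end{prop}

\begin{proof}
We first show that the $U$-equivariant map
\[
\pi:\agot^*\times U\to\Bc,\qquad(\xi,h)\mapsto\big(c(\xi),\,q(\xi),\,g(\xi)+q(\xi)*h\big),
\]
is smooth outside codimension two. Let $\Bc^\circ$ be the set where $q_E\ne0$ for all edges $E$. Its complement has codimension at least two,
and $Y=\Bc^\circ/U$ is a smooth variety, a vector bundle over an open set in the space of the coordinates $c,q$.
By Proposition~\ref{prop:flat}, $\pi$ induces a flat map to $Y$ from an open subset of $\agot^*$ whose complement has codimension at least two.
Over this subset, $\pi$ is smooth exactly where the induced map is.

Suppose that the induced map is not smooth along a prime divisor $f=0$. By flatness and generic smoothness, this divisor dominates
a prime divisor of $Y$, given by an irreducible $\psi\in R$, and $f^2$ divides $\psi$ in $S(\agot)$.
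Then $f$ is a semi-invariant of $G_e$. It is not an invariant, since otherwise $\psi$ would be reducible in $R$ by Proposition~\ref{prop:sym}.
All characters of $G_e$ come from factors ${\rm SO}_2$, so some element $w$ of the centralizer of $e$ in ${\rm O}_N$ inverts them all.
The product $f\cdot w(f)$ lies in $R$ and vanishes where $f=0$, so it is divisible by $\psi$, and hence by $f^2$.
This is impossible, because $f$ and $w(f)$ are irreducible and have different characters.

The components of $\pi$ are homogeneous if $\deg h_k=k/2+1$, so Lemma~\ref{lem:jet} applies to them. In particular, the substitution is injective on $\Wc_\la$.
Its image consists of invariants, since after inverting $\Delta$ it is generated by the derivatives of the elements \eqref{Phi}.
Conversely, any $F\in\Vc(\agot)^{\agot[t]}$ is algebraic over these derivatives. By the lemma it is a differential polynomial in the components of $\pi$.
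As $F$ does not depend on $h$, this polynomial belongs to $\Wc_\la$.
\end{proof}

\section{Segal--Sugawara vectors}\label{sec:ss}

We view the elements of $\Vc(\g)$ as polynomials in skew-symmetric matrices $\xi_0,\xi_1,\dots$, with entries of weights $1,2,\dots$.

\begin{prop}\label{prop:det}
For each even $i$ with $0<i<N$ there is a vector $S_i\in\z(\wh\g)$ of weight $i$ and symbol $P_i$ such that $\varpi^{-1}(S_i)$ is determinantal.
For even $N$ we have $\varpi(\Pf)\in\z(\wh\g)$.
\end{prop}

\begin{proof}
By the Feigin--Frenkel theorem, each basic invariant is the symbol of a Segal--Sugawara vector whose weight equals the degree of the invariant.
For the Pfaffian we may take a vector which transforms under ${\rm O}_N$ by the determinant. Every index then occurs in each of its monomials,
so it equals $\varpi(\Pf)$; cf.\ \cite{m:so}.

Let $\deg_N$ count the occurrences of the index $N$ in a monomial. Define the {\em leading term} of $\varpi(f)$ as the component of $f$
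with the lexicographically largest pair $(\deg_N,\deg)$. Leading terms are multiplicative and compatible with $T$.
The grading $\deg_N$ contracts $\g$ to the Euclidean Lie algebra $\mathfrak e=\so_{N-1}\ltimes\CC^{N-1}$, and the leading term of a Segal--Sugawara vector
belongs to $\Vc(\mathfrak e)^{\mathfrak e[t]}$. Let $P_i^\bullet$ be the component of $P_i$ with $\deg_N=2$.
By a result of Panyushev \cite{p}, the index of $\mathfrak e$ is $\ell$, and the differentials of the $\mathfrak e$-invariants
$P_i^\bullet$, together with $\Pf$ for even $N$, are linearly independent outside codimension two.
By Lemma~\ref{lem:jet} and the fact stated after it, their derivatives freely generate $\Vc(\mathfrak e)^{\mathfrak e[t]}$.

We construct $S_i$ with $\deg_N\le2$ by induction on $i$; its leading term is then $P_i^\bullet$. Start with any $S\in\z(\wh\g)$ of weight $i$ and symbol $P_i$.
If its leading term has $\deg_N>2$, then this term has degree less than $i$. So it is a differential polynomial in $\Pf$ and the $P^\bullet_j$ with $j<i$.
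Subtract from $S$ the same polynomial in $\varpi(\Pf)$ and the $S_j$. This preserves the symbol and lowers the pair $(\deg_N,\deg)$ of the leading term.
After finitely many steps we reach $\deg_N\le2$. Averaging over the reflection in the last coordinate makes the vector ${\rm O}_N$-invariant.
By permutation symmetry, the bound then holds for every index.
\end{proof}

Next we degenerate $V(\g)$. Put $\chi(Z)=\tr(eZ)$ and $u=s^2$. The function $\chi$ vanishes on $\agot$, and the form $\chi([Z,Z'])$ is
nondegenerate on $\m$. On $V(\g)[s,s^{-1}]$ consider the operators $X[r]$ with $X\in\agot$ and
\[
\overline Z[r]=s\,Z[r]-s^{-1}\chi(Z)\,\delta_{r,-1},\qquad Z\in\m .
\]
Denoting the components in $\agot$ and $\m$ by subscripts, we have
\begin{align}
\big[X[r],\overline Z[m]\big]&=\overline{[X,Z]_\m}[r+m]+s\big([X,Z]_\agot[r+m]+r\delta_{r,-m}\kappa_\g(X,Z)\big),\label{xz}\\
\big[\overline Z[r],\overline{Z'}[m]\big]&=\delta_{r+m,-1}\,\chi([Z,Z'])+s\,\overline{[Z,Z']_\m}[r+m]\notag\\
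&\qquad+s^2\big([Z,Z']_\agot[r+m]+r\delta_{r,-m}\kappa_\g(Z,Z')\big).\label{zz}
\end{align}
The negative modes span a Lie algebra $\mathfrak l$ over $\CC[s]$, and $V_s={\rm U}(\mathfrak l)\vac$ is a vertex subalgebra which is free over $\CC[s]$.
It is graded by the weight if we give $s$ the weight $-1/2$.
Adding scalars to the generators commutes with symmetrization. So $\varpi(f)\in V_s$ if and only if $f$, rewritten in the variables
$X[-r]$ and $\overline Z[-r]$, has coefficients in $\CC[s]$. Setting all $\overline Z[-r]=0$ amounts to evaluating $f$ at
\begin{equation}\label{slice}
(u^{-1}e+\xi_0,\ \xi_1,\ \xi_2,\dots),\qquad\xi_r\in\m^\perp .
\end{equation}

In $V_0=V_s/sV_s$ the fields $\overline Z$ generate the $\beta\gamma$-system $\Mc$ of the symplectic space $\m\cong\g/\agot$.
It is the polynomial algebra in the negative modes, and the nonnegative modes act as the partial derivatives.
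The action of $X\in\agot$ on $\g/\agot$ is implemented by a quadratic field $J_X$ in $\Mc$. These fields satisfy the current algebra relations for the form
$-\frac12\tr_{\g/\agot}(\ad X\ad Y)$. Hence the fields $X-J_X$ commute with $\Mc$, and their level is
$\kappa_\g+\frac12\tr_{\g/\agot}=\kappa_\agot$. Comparing the graded dimensions, we get
\[
V_0=V(\agot)\otimes\Mc .
\]
The subalgebra $V(\agot)$ is the joint kernel of the $\overline Z[r]$ with $r\ge0$. On it, the operators $X[r]$ with $r\ge0$ give the usual action of $\agot[t]$.

The modes $\overline Z[-r]$, $r>0$, span an ideal of $\mathfrak l/s\mathfrak l$. The corresponding quotient map
$\pr:V_0\to{\rm U}(t^{-1}\agot[t^{-1}])$ commutes with symmetrization. The negative modes of $J_X$ map $V_0$ into its kernel.
Therefore $\pr$ is the identity on $V(\agot)\subset V_0$. This gives a quantum version of the initial components of \cite{ppy}.

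\begin{lem}\label{lem:init}
Let $\varpi(f)$ be a nonzero element of $\z(\wh\g)$, and let $u^rf_0$ be the term of lowest order in $u$ in the value of $f$ at \eqref{slice}.
Then $u^{-r}\varpi(f)\in V_s$, and its class in $V_0$ is $\varpi(f_0)\in\z(\wh\agot)$.
\end{lem}

\begin{proof}
Write $\varpi(f)=s^jS$ with $S\in V_s\setminus sV_s$. The class of $S$ is a nonzero central element of $V_0$. So it lies in $\z(\wh\agot)$ and equals its
image under $\pr$. That image is the symmetrization of the coefficient of $s^j$ in the value of $f$ at \eqref{slice}, and the lower coefficients vanish.
\end{proof}

By Lemma~\ref{lem:order}, the component of degree $p$ of $\varpi^{-1}(S_i)$, evaluated at \eqref{slice}, has order at least $d(p)-p$ in $u$.
Since $d(p)-p$ does not increase with $p$, Lemma~\ref{lem:init} shows that
\[
C_i=u^{i-d(i)}S_i\in V_s .
\]
Its class $\wh c_i\in\z(\wh\agot)$ has weight $d(i)$ and symbol $c_i$. If $i=\La_k$ with $k\in K^\circ$, then $\la_k\ge2$ and $d(i-1)=d(i)$.
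So the components with $p<i$ have strictly larger order, and
\begin{equation}\label{exact}
\wh c_{\La_k}=\varpi\big((q*q)_k\big),\qquad k\in K^\circ .
\end{equation}

Put $\wh q_k=\varpi(q_k)$. These are Segal--Sugawara vectors. For $k=n$ this follows from Lemma~\ref{lem:init}:
$\wh q_n$ is the class of the central element $Q_n=u^{(N-n)/2}\varpi(\Pf)$. For $k<n$, Lemma~\ref{lem:square} shows that $q_k\in S(\mathfrak i)^{\agot}$,
where $\mathfrak i=\bigwedge^2(\ker e\cap\im e)$. This is an abelian ideal of $\agot$, so $\kappa_\agot(\agot,\mathfrak i)=0$, and the assertion follows
at once from the commutation relations. All $q_k$ on the edges lie in $S(\mathfrak i)$, so the right hand side of \eqref{exact} equals $(\wh q*\wh q)_k$.

The functions $g_k$ are not invariant, but they have lifts which transform as in \eqref{act}.

\begin{lem}\label{lem:g}
There are vectors $\wh g_k\in V(\agot)$ of weight $k+1$, for $k\in K^\circ$, such that
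\[
X[r]\,\wh g\in\wh q*\big(U\otimes V(\agot)\big)\qquad\text{for all }X\in\agot\text{ and }r\ge0 .
\]
The component of degree $k+1$ of $\varpi^{-1}(\wh g_k)$ equals $(g+q*h)_k$ for some $h\in U\otimes S(\agot)$.
\end{lem}

\begin{proof}
All mode indices in square brackets are nonnegative in this proof, and all vectors are homogeneous.
Since $V(\agot)$ has only integer weights, we have the following property:
\begin{equation}\label{par}
\text{if $w\in sV_s$ has integer weight and all $\overline Z[r]\,w\in s^2V_s$, then $w\in s^2V_s$.}
\end{equation}

For even $k\in K^\circ$ we construct a lift $Q_k\in V_s$ of $\wh q_k$ such that
\begin{equation}\label{lift}
\overline Z[r]\,Q_k\in s^3V_s,\qquad X[r]\,Q_k\in s^2V_s .
\end{equation}
Any lift $Q$ is central modulo $s$. Suppose that all $\overline Z[r]Q\in s^jV_s$, where $j=1$ or $2$, and let $\theta_{Z,r}\in V_0$ be the class of
$s^{-j}\overline Z[r]Q$. Only finitely many $r$ give nonzero classes. By \eqref{zz} we have
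$\overline Z[r]\theta_{Z',m}=\overline{Z'}[m]\theta_{Z,r}$. These operators are the partial derivatives on $\Mc$.
So by the Poincar\'e lemma, $\theta_{Z,r}=\overline Z[r]\theta$ for some $\theta\in V_0$. Subtracting $s^j$ times a lift of $\theta$ from $Q$ raises $j$ by one.
Two such steps give the first condition in \eqref{lift}. The second follows from \eqref{xz} and \eqref{par}, applied to $w=X[r]Q_k$.
The central elements $Q_0=\vac$ and $Q_n$ also satisfy \eqref{lift}.

Form $Q*Q$ by using the $(-1)$-product. For the modes $A[r]$ of any of our generating fields,
\[
A[r]\big(Q_{i\,(-1)}Q_j\big)=Q_{i\,(-1)}A[r]Q_j+\sum_{m=0}^r\binom rm\big(A[m]Q_i\big)_{(r-m-1)}Q_j .
\]
By \eqref{exact}, the vector $w_k=C_{\La_k}-(Q*Q)_k$ lies in $sV_s$. By the displayed formula and \eqref{lift}, all $\overline Z[r]w_k$ lie in $s^3V_s$.
So $w_k\in s^2V_s$ by \eqref{par}, and the class $\wh g_k$ of $s^{-2}w_k$ belongs to $V(\agot)$.
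Let $H_j$ be the class of $s^{-2}X[r]Q_j$; note that $H_0=H_n=0$. Since the $\wh q_j$ are central in $V_0$, the same formula gives
\[
X[r]\,\wh g=-2\,\wh q*H .
\]
Projecting $V(\agot)\otimes\Mc$ to $V(\agot)$, we may assume that $H_j\in V(\agot)$.

Finally, consider the map $V_s\to S(\agot)[s]$ which sets to zero all negative modes except the $X[-1]$. It is multiplicative for the $(-1)$-product, as it
factors through Zhu's $C_2$-quotient. It sends $C_{\La_k}$ to $u^{-k}P_{\La_k}(e+u\xi)$ and $Q_n$ to $u^{-n/2}\Pf(e+u\xi)$.
For $k\in K^\circ$ it sends $Q_k$ to $q_k+uh'_k+O(u^2)$ with some $h'_k\in S(\agot)$; odd powers of $s$ are excluded by the weight.
By \eqref{defg}, the top component of $\wh g_k$ is $(g-2\,q*h')_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal A$ be the algebra of differential polynomials in the coordinates $c_i,q_k$ of $\Bc$.
It acts on $V(\agot)$ through the central elements $\wh c_i,\wh q_k$. This action has no torsion, because their symbols and
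the derivatives of these symbols are algebraically independent. Define an $\mathcal A$-linear map $\Theta$ from the
differential polynomials in $c,q,g$ to $V(\agot)$ by
\[
\Theta(b_1\cdots b_p)=\frac1{p!}\sum_{\tau\in\mathfrak S_p}\wh b_{\tau(1)\,(-1)}\cdots\wh b_{\tau(p)\,(-1)}\vac,
\]
where each $b_j$ has the form $T^rg_k$ and $\wh b_j=T^r\wh g_k$.

Suppose first that $\phi=\sum a_{k,r}T^rg_k\in\Wc_\la$ is linear in $g$, with $a_{k,r}\in\mathcal A$. Then
$\sum a_{k,r}T^r(q*h)_k=0$ identically in $h$. For $X\in\agot$ put $X_z=\sum_{r\ge0}X[r]z^r/r!$, so that $X_zT=(T+z)X_z$.
By Lemma~\ref{lem:g} we have $X_z\wh g=\wh q*H(z)$ for some $H(z)\in U\otimes V(\agot)[z]$. The operator $T+z$ satisfies the
Leibniz rule for the action of $\mathcal A$, and so
\[
X_z\Theta(\phi)=\sum a_{k,r}\,(T+z)^r\big(\wh q*H(z)\big)_k=0 .
\]
Thus $\Theta(\phi)$ is central. Moreover, the operator $\sum a_{k,r}(T^r\wh g_k)_{(-1)}$ acts on central elements as multiplication by $\Theta(\phi)$.
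Since symmetrization is multilinear over $\mathcal A$, it follows that
\[
\Theta(\phi_1\cdots\phi_p)=\Theta(\phi_1)\cdots\Theta(\phi_p)
\]
for any such linear invariants $\phi_1,\dots,\phi_p$. So $\Theta$ is a homomorphism of differential algebras to $\z(\wh\agot)$ on the subalgebra
$\Wc'\subset\Wc_\la$ which they generate over $\mathcal A$.

For any $F\in\Wc_\la$ we have $\Delta^mF\in\Wc'$ for some $m$. As there is no torsion, $\Theta(F)$ is central, and $\Theta:\Wc_\la\to\z(\wh\agot)$ is a homomorphism of
differential algebras. If $F$ is homogeneous and nonzero, then the symbol of $\Theta(F)$ is $F(c,q,g+q*h)=F(c,q,g)$ by Lemma~\ref{lem:g}.
By Proposition~\ref{prop:class} these symbols are nonzero and span $\Vc(\agot)^{\agot[t]}$, which contains $\gr\z(\wh\agot)$.
Hence the two graded algebras coincide, and $\Theta$ is bijective.
\end{proof}

\section{Complete sets}\label{sec:compl}

\begin{proof}[Proof of Corollary~\ref{cor:compl}]
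Call a connected component of the union of the edges a {\em chain}. The variables attached to different chains do not interact in \eqref{act}.
If $[0,k]$ is an edge, then $q_0=1$ and the variables $h_j$ on this edge can be used to eliminate the same number of the $g_j$.
The other $g_j$ on this edge become free generators, and we discard the edge.
So $\Wc_\la$ is the tensor product of a free differential algebra and of the invariant algebras of the remaining chains $[k,k+2M]$, and similarly for $R$.
Call an end of such a chain {\em marked} if the variables $g$ and $h$ at that end are absent or have been split off.
Condition (d) says that $M=1$ for all remaining chains.

If $M=1$, there is one basic linear invariant $\phi$. It is
\[
q_{k+2}^2\,g_k-q_kq_{k+2}\,g_{k+1}+q_k^2\,g_{k+2},\qquad q_{k+2}\,g_k-q_k\,g_{k+1},\qquad\text{or}\quad g_{k+1},
\]
if no end, the right end, or both ends are marked, respectively; the remaining case is symmetric.
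The differentials of $q_k,q_{k+2},\phi$ are independent outside the set $q_k=q_{k+2}=0$. By Lemma~\ref{lem:jet} their derivatives freely generate the invariants.
Thus (d) implies (a), which implies (b).

A polynomial algebra with several nonnegative gradings, whose total grading is connected, has homogeneous free generators:
lift a homogeneous basis of $I/I^2$, where $I$ is the augmentation ideal. Hence its part of degree zero for any one of the gradings is polynomial, and the part
of degree one is a free module over it. Grading $\Wc_\la$ by the number of derivatives and using Proposition~\ref{prop:sym}, we see that (b) implies (c).
Likewise, (c) implies that for every chain the invariants linear in $g$ form a free module over the polynomials in $q$.
It remains to show that this fails for $M\ge2$.

Let $\ep_0,\dots,\ep_M$ be the coordinate basis of the $q$-space of the chain, and let $\ep'_0,\dots,\ep'_{2M}$ be that of the $g$-space,
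with the marked ends omitted in the latter. The product $\ep_i*\ep_j$ equals $\ep'_{i+j}$ if the two points lie on a common edge, and is zero otherwise.
We write $U$ for the span of the $\ep_i$ other than those at the marked ends, so that $\dim U=M+1-\nu$, where $\nu$ is the number of marked ends.
The module of linear invariants has rank $M$. The map $h\mapsto q*h$ is injective for $q$ outside codimension two.
So, by comparing determinants, the degrees in $q$ of the elements of a homogeneous basis must add up to $M+1-\nu$.
There are no invariants of degree zero, since the products $q*h$ span the $g$-space. This excludes $\nu=2$.
For $\nu\le1$ it shows that at least $M-1+\nu>\nu$ basis elements have degree one.

An invariant of degree one is a bilinear form $\phi(q,g)$ such that
\[
\phi(a,b*h)=-\phi(b,a*h)\qquad\text{for all }a,b\text{ and all }h\in U.
\]
For $a,b,h\in U$ this expression is skew-symmetric in $a,b$ and symmetric in $b,h$, so it vanishes. If $\nu=0$, we get $\phi=0$.
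If $\nu=1$, say with the left end marked, we get $\phi(\ep_i,\ep'_j)=0$ for $i\ge1$ and $j\ge2$. Also $\phi(\ep_0,\ep'_1)=\phi(\ep_0,\ep_0*\ep_1)=0$.
For $i,j\ge1$ the number
\[
\phi(\ep_0,\ep_i*\ep_j)=-\phi(\ep_i,\ep_0*\ep_j)
\]
is symmetric in $i,j$ and vanishes for $j\ge2$. So $\phi$ is determined by $\phi(\ep_1,\ep'_1)$.
In both cases the invariants of degree one form a space of dimension at most $\nu$, a contradiction.
\end{proof}

\begin{remark}
(i) Lemma~\ref{lem:init} and its proof hold for any simple Lie algebra $\g$. To treat the exceptional types in the same way,
one would need substitutes for Proposition~\ref{prop:det} and for the description of the classical invariants.

(ii) Theorem~\ref{thm:main} concerns differential algebras only. We have not constructed $\Wc_\la$ by a Drinfeld--Sokolov reduction,
as was done in type $A$ in \cite{mr}. By Corollary~\ref{cor:compl}, such a construction cannot always produce free generators.
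\qed
\end{remark}

\end{document}
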